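\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sd}{\overrightarrow{\oplus}}

\title{Non-solvable contractions of semisimple Lie algebras:\\
dimension ten and the end of the finite classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

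\begin{document}
\maketitle

\begin{abstract}
It is shown that a real semisimple Lie algebra has finitely many non-solvable contractions if and only if its dimension is $3$, $6$, $8$ or $10$, and the contractions are listed in all these cases. The algebras $\so(5)$, $\so(4,1)$ and $\so(3,2)$ have exactly $14$, $18$ and $36$ proper non-solvable contractions, and the known list in dimension $8$ must be enlarged by one algebra. Every other semisimple algebra has a continuum of them. For the real forms of $G_2$ we exhibit a one-parameter family of perfect contractions. The main step is a classification, valid in any dimension, of the contractions that preserve the centralizer of a long root subalgebra in a simple algebra not of type $A$.
\end{abstract}

\section{Introduction}

Segal and In\"on\"u and Wigner introduced contractions to describe how one symmetry algebra arises as a limit of another \cite{Seg,IW}. The best known examples are the kinematical algebras, obtained by Bacry and L\'evy-Leblond from the de Sitter algebras by limits that keep the spatial rotations fixed \cite{BL} (see also \cite{BN,FO}). Finding \emph{all} contractions of a given algebra is much harder, and for real algebras the complete tables of \cite{NP} stop at dimension four.

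Campoamor-Stursberg \cite{CS} reached higher dimensions by considering the non-solvable contractions of semisimple algebras. He related them to branching rules through the stability theorem of Page and Richardson \cite{PR}, and treated the dimensions $n\leq 8$ by deforming the algebras of Turkowski's classification \cite{Tu}. The later results known to us prescribe either the target or a grading. Contractions of exceptional algebras onto semidirect products with a Heisenberg radical are classified in \cite{CS2}, and the graded contractions of the $\mathbb{Z}_2^3$-grading of $G_2$ in \cite{DMS}. The tables of possible targets have been extended to dimension ten \cite{BT1,BT2}, and an eight dimensional algebra missing from \cite{Tu} is pointed out in \cite{BW}. We know of no complete list of the non-solvable contractions of a simple algebra of dimension greater than eight.

\medskip

In this work we carry the classification as far as a finite list can go. We determine the non-solvable contractions of $\so(5)$, $\so(4,1)$ and $\so(3,2)$ (theorem \ref{T10}). There are $47$ proper ones altogether, and $32$ of them have a Levi subalgebra acting by spinors, so that they lie outside the kinematical scheme. We also find one contraction in dimension eight that is absent from \cite{CS}. This settles the problem for all real simple algebras of dimension less than $14$. We then prove that the number of non-solvable contractions is finite only in the dimensions $3$, $6$, $8$ and $10$ (theorem \ref{TM}). No classification of the targets is used. Instead, a contraction is described by a lattice over a ring of power series, and the lattices are brought to normal form. The most involved case (theorem \ref{TS}) is solved at once for simple algebras of all types other than $A$.

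\medskip

Lie algebras are real and finite dimensional, and they are counted up to isomorphism. Semisimple algebras are nonzero, and their rank is that of the complexification. Brackets that are not displayed vanish or follow from antisymmetry. We write $nL_1$ for the abelian algebra of dimension $n$, $\sd$ for a semidirect sum, $I\so(p,q)$ for the inhomogeneous algebra of $\so(p,q)$, and $D_j$ for the irreducible representation of $\fsl(2,\CC)$ of dimension $2j+1$. The labels $L_{n,j}$ are those of \cite{Tu,CS}.

\section{Contractions and lattices of Lie algebras}

A Lie algebra $\fh$ is a contraction of $\fg$ if there are invertible linear maps $\Phi_t$ of $\fg$ such that the limit
\[
[X,Y]_0=\lim_{t\to 0^+}\Phi_t^{-1}[\Phi_tX,\Phi_tY]
\]
exists and defines an algebra isomorphic to $\fh$. The contraction is proper if $\fh\not\simeq\fg$. A semisimple algebra has an open orbit in the variety of Lie algebra laws, so it is never a proper contraction.

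Let $K=\bigcup_m\RR((t^{1/m}))$ be the field of formal Puiseux series. Let $\OO$ be the ring of series with non-negative exponents, and $\fm$ the ideal of those with positive exponents. A bar denotes reduction modulo $\fm$. The field $K$ is real closed, with $t$ a positive infinitesimal. By the Tarski--Seidenberg principle, a first order sentence about ordered fields with real parameters holds in $K$ if and only if it holds in $\RR$ \cite{BCR}.

For a real vector space $E$ we put $E_K=E\otimes K$ and $E_\OO=E\otimes\OO$. A \emph{lattice} in $E_K$ is the $\OO$-span of a $K$-basis. Finitely many vectors always have coordinates in a single field $\RR((t^{1/m}))$, so the theory of modules over the principal ideal domain $\RR[[t^{1/m}]]$ applies. In particular, a finitely generated $\OO$-submodule that spans $E_K$ is a lattice, and any two lattices have bases of the form $\{x_i\}$ and $\{t^{n_i}x_i\}$ with $n_i\in\mathbb{Q}$.

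A \emph{Lie lattice} of $\fg$ is a lattice $\Lambda\subset\fg_K$ with $[\Lambda,\Lambda]\subset\Lambda$. Its reduction $\bar\Lambda=\Lambda/\fm\Lambda$ is a real Lie algebra. The next lemma is the real version of a criterion of Grunewald and O'Halloran \cite{GO}.

\begin{lemma}\label{L1}
The contractions of $\fg$ are the reductions of its Lie lattices.
\end{lemma}

\begin{proof}
Let $\fh$ be a contraction, with fixed structure constants. For every $\varepsilon>0$ there is a basis of $\fg$ whose structure constants differ from those of $\fh$ by less than $\varepsilon$. This sentence remains true over $K$. For $\varepsilon=t$ it gives a basis of a Lie lattice with reduction $\fh$.

Conversely, let the columns of $\Phi$ be a basis of a Lie lattice. Truncating the entries at a sufficiently high order gives a matrix $\Phi_t$ with $\Phi^{-1}\Phi_t\equiv 1$ modulo $\fm$. It is invertible for small real $t>0$. The corresponding structure constants are rational functions of some $t^{1/m}$, and they tend to those of $\bar\Lambda$.
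\end{proof}

\section{Contractions and semisimple subalgebras}

From now on $\fg$ is semisimple, with Killing form $\kappa$. If $\fs\subset\fg$ is a semisimple subalgebra, a \emph{contraction of $\fg$ over $\fs$} is the reduction of a Lie lattice containing $\fs$. The following statement is a lattice form of the stability theorem of \cite{PR}, whose relevance to this problem was recognized in \cite{CS}.

\begin{proposition}\label{P1}
Let $\fh$ be a contraction of $\fg$ and $\fs$ a semisimple subalgebra of $\fh$. Then $\fs$ can be embedded in $\fg$ so that $\fh$ is a contraction over $\fs$.
\end{proposition}

\begin{proof}
Write $\fh=\bar\Lambda$. Choose $\tau=t^{1/m}$ such that a basis of $\Lambda$ is defined over $\RR((\tau))$, and let $\Lambda_0$ be its $\RR[[\tau]]$-span. Lift the inclusion $\fs\subset\fh$ to a linear map $\phi:\fs\to\Lambda_0$. Suppose that
\[
[\phi X,\phi Y]-\phi[X,Y]=\tau^k c(X,Y),\qquad c(X,Y)\in\Lambda_0,
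\]
which is true for $k=1$. By the Jacobi identity, $\bar c$ is a $2$-cocycle of $\fs$ with values in $\fh$. Since $H^2(\fs,\fh)=0$, a correction of $\phi$ of order $\tau^k$ raises $k$ by one. The corrections converge $\tau$-adically to a homomorphism $\phi:\fs\to\Lambda$ lifting the inclusion. Its $K$-linear extension $\fs_K\to\fg_K$ is injective.

The homomorphisms $\fs\to\fg$ form a real algebraic set, which has finitely many connected components. Every orbit of $\operatorname{Aut}(\fg)$ in this set is open, because $H^1(\fs,\fg)=0$ \cite{NR}. Hence there are homomorphisms $\phi_1,\dots,\phi_l$ such that any other is carried to one of them by an automorphism. This is a first order sentence, so $\alpha\circ\phi=\phi_i$ for some $i$ and some automorphism $\alpha$ of $\fg_K$. The Lie lattice $\alpha(\Lambda)$ contains $\phi_i(\fs)$ and has reduction $\fh$.
\end{proof}

Every non-solvable real Lie algebra contains $\so(3)$ or $\fsl(2,\RR)$. We therefore obtain:

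\begin{corollary}\label{C1}
The non-solvable contractions of $\fg$ are its contractions over three dimensional simple subalgebras.
\end{corollary}

The shape of the lattices is restricted by the branching rule.

\begin{lemma}\label{L2}
Let $\fs$ be semisimple, $E$ a real $\fs$-module and $\Lambda\subset E_K$ an $\fs$-stable lattice.
\begin{enumerate}
\item[(i)] $\Lambda$ is a direct sum of lattices in the isotypic components of $E$.
\item[(ii)] If $E$ is irreducible, then $\Lambda=t^aE_\OO$ for some $a$.
\item[(iii)] If $E=V\otimes W$, with $V$ absolutely irreducible and $W$ trivial, then $\Lambda=V\otimes M$ for a lattice $M\subset W_K$.
\item[(iv)] If $\Lambda$ is a Lie lattice of $\fg$ containing $\fs$, and $R=\fs^\perp$, then $\Lambda=\fs_\OO\oplus(\Lambda\cap R_K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of the enveloping algebra of $\fs$ in $\operatorname{End}(E)$ preserves $\Lambda$. It contains the isotypic projections and, in case (iii), the matrix units of $\operatorname{End}(V)$. This proves (i) and (iii).

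For (ii), take the largest $a$ with $t^{-a}\Lambda\subset E_\OO$. The image of $t^{-a}\Lambda$ in $E$ is a nonzero submodule, hence all of $E$, and Nakayama's lemma gives $t^{-a}\Lambda=E_\OO$.

For (iv), note that $\kappa(\Lambda,\Lambda)\subset\OO$, and that $\kappa$ is non-degenerate on $\fs$ by Cartan's criterion. The orthogonal projection onto $\fs_K$ thus maps $\Lambda$ into $\fs_\OO\subset\Lambda$.
\end{proof}

\begin{corollary}\label{C2}
If $R=\fs^\perp$ is irreducible of dimension $n$, the only proper contraction of $\fg$ over $\fs$ is $\fs\sd_R\,nL_1$.
\end{corollary}

Indeed, $\Lambda=\fs_\OO\oplus t^aR_\OO$, with $a\geq0$ because $\kappa(\Lambda,\Lambda)\subset\OO$. The reduction is $\fg$ for $a=0$, and has abelian radical $R$ for $a>0$.

\section{Contractions of semisimple Lie algebras in arbitrary dimension}

Ordinary In\"on\"u--Wigner contractions already show that a finite list can exist only in small rank.

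\begin{proposition}\label{P2}
A semisimple Lie algebra of rank at least three has a continuum of pairwise non-isomorphic non-solvable contractions.
\end{proposition}

\begin{proof}
We first find a semisimple subalgebra $\fs$ commuting with a two dimensional subspace $\mathfrak a$ of a Cartan subalgebra. If $\fg$ is not simple, let $\fs$ be a simple ideal of least rank; the complementary ideal has rank at least two. If $\fg$ is a complex simple algebra regarded as real, let $\fs$ be the subalgebra $\fsl(2,\CC)$ of a root, and take $\mathfrak a$ in the kernel of that root. Finally, let $\fg_\CC$ be simple. A maximally compact Cartan subalgebra has a positive system stable under the Cartan involution \cite[section VI.8]{Kn}. The highest root is then fixed by the involution, so it is imaginary and its $\fsl(2,\CC)$ is defined over $\RR$. We take for $\fs$ its real points, and choose $\mathfrak a$ in the kernel of the root.

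For $0\neq H\in\mathfrak a$ put $\mathfrak k=\fs\oplus\RR H$. The Lie lattice $\mathfrak k_\OO+t\fg_\OO$ has reduction $\fh_H=\mathfrak k\,\sd\,(\fg/\mathfrak k)$, with $\fg/\mathfrak k$ abelian. An element of the radical has the form $cH+Y$ with $Y\in\fg/\mathfrak k$, and its adjoint operator has the eigenvalues of $c\ad_\fg H$. Thus the finite set of quotients $\alpha(H)/\alpha'(H)$, taken over the roots not vanishing at $H$, is an invariant of $\fh_H$.

Choose two roots with independent restrictions to $\mathfrak a\otimes\CC$. Their quotient is an injective function on the lines of $\mathfrak a$ where neither vanishes. Hence each isomorphism class arises from only finitely many lines $\RR H$.
\end{proof}

We now turn to a class of embeddings for which the answer is finite and independent of the dimension. Let $\fg_\CC$ be simple, and suppose that there is an orthogonal decomposition
\begin{equation}\label{W}
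\fg=\fs\oplus\fz\oplus\fp,\qquad \fp_\CC\simeq V\otimes D_{1/2},
\end{equation}
where $\fs$ is semisimple, $\fz$ is a three dimensional simple subalgebra commuting with $\fs$, and $V$ is an irreducible $\fs_\CC$-module. These are the decompositions of the quaternionic symmetric spaces \cite{Wo}. They exist in the compact and in the split form of every simple algebra not of type $A$, with $\fz$ attached to a long root. Examples of $\fs\subset\fg$ are $C_{n-1}\subset C_n$, $C_3\subset F_4$ and $E_7\subset E_8$.

Since $D_{1/2}\otimes D_{1/2}$ does not contain $D_{1/2}$, we have $[\fp,\fp]\subset\fs\oplus\fz$. The $\fz$-component $\beta(p,p')$ of $[p,p']$ satisfies
\begin{equation}\label{B}
\kappa(z,\beta(p,p'))=\kappa([z,p],p'),\qquad z\in\fz,
\end{equation}
so its values span $\fz$. The module $V$ is nontrivial, as $D_{1/2}$ has no nonzero invariant symmetric form. By Schur's lemma the commutant of $\fs$ in $\operatorname{End}(\fp)$ is $\RR\oplus\ad\fz$. It is isomorphic to $\HH$ if $\fz$ is compact and to $M_2(\RR)$ if $\fz$ is split.

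We fix a basis $u,h,w$ of $\fz$ with
\[
[u,h]=-2w,\qquad [u,w]=2h,\qquad [h,w]=2\sigma u,
\]
where $\sigma=-1$ in the compact case and $\sigma=1$ in the split case. In the latter we also use $e=(w+u)/2$ and $f=(w-u)/2$, so that $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$.

\begin{theorem}\label{TS}
Assume \eqref{W}. The proper contractions of $\fg$ over $\fs$ are $(\fs\oplus\fz)\sd\fp$, with $\fp$ abelian, and the algebras $S_k^d$ of table \ref{TA} in the appendix. The algebras $S_k^d$ have Levi subalgebra $\fs$ and are pairwise non-isomorphic. There are $24$ of them if $\fz$ is split and $8$ if $\fz$ is compact.
\end{theorem}

\begin{proof}
\emph{The lattices.} Let $\Lambda\supset\fs$ be a Lie lattice. By lemma \ref{L2} it is the sum of $\fs_\OO$, a lattice $L\subset\fz_K$ and a lattice in $\fp_K$. If $\fz$ is compact, $\fp$ is an irreducible $\fs$-module and the last lattice is $t^a\fp_\OO$. If $\fz$ is split, then $\fp=V_0\otimes\RR^2$ with $V_0$ absolutely irreducible, and the last lattice is $V_0\otimes M$. Here $M=t^ag\,\OO^2$ for some $g\in SL(2,K)$, and this group acts on $\fg_K$ by automorphisms fixing $\fs$. In both cases we may assume that
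\begin{equation}\label{LA}
\Lambda=\fs_\OO\oplus L\oplus t^{N/2}\fp_\OO .
\end{equation}
Since $\fz$ acts faithfully on $\fp$ and $\beta$ spans $\fz$, the lattice \eqref{LA} is a Lie lattice exactly when
\[
t^N\fz_\OO\subset L\subset\fz_\OO,\qquad [L,L]\subset L .
\]
For $N=0$ the reduction is $\fg$, so let $N>0$. Choose a basis $x_1,x_2,x_3$ of $\fz_\OO$ such that $L$ has the basis $y_i=t^{n_i}x_i$, with $0\leq n_1\leq n_2\leq n_3\leq N$. Let $r$ be the number of $n_i$ equal to $0$, and $d$ the number equal to $N$.

Put $Y_i=\bar y_i$ and $\fc=\langle Y_1,Y_2,Y_3\rangle$, and write $\beta=\sum\beta^i\bar x_i$. Then $\bar\Lambda=\fs\oplus\fc\oplus\fp$, where $\fs$ commutes with $\fc$ and acts on $\fp$ as in $\fg$, and
\begin{equation}\label{BR}
[Y_i,p]=\begin{cases}[\bar x_i,p],& i\leq r,\\ 0,& i>r,\end{cases}
\qquad\quad [p,p']=\sum_{i>3-d}\beta^i(p,p')\,Y_i .
\end{equation}
If $c_{ij}^k\in\OO$ are the structure constants of the $x_i$, the bracket of $\fc$ is the reduction of
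\begin{equation}\label{BC}
[y_i,y_j]=\sum_k t^{\,n_i+n_j-n_k}c_{ij}^k\,y_k .
\end{equation}
For $i<j$ the exponent is at least $n_i$, except possibly for $(i,j,k)=(1,2,3)$. We put
\[
A=\langle\bar x_i: i\leq r\rangle,\qquad B=\langle\bar x_i: i\leq 3-d\rangle .
\]

\emph{Normal forms.} The lattice $L$ is unchanged by an invertible real substitution that replaces each $x_j$ by a combination of the $x_i$ with $n_i\leq n_j$. We may also conjugate by the group generated by $\exp\ad\fz$. Under this group a line of $\fz$ is conjugate to $\langle u\rangle$, $\langle h\rangle$ or $\langle e\rangle$, and a plane to one of their orthogonal complements $\langle h,w\rangle$, $\langle e,f\rangle$, $\langle e,h\rangle$. Only the first line and the first plane occur if $\fz$ is compact. Only the last plane is a subalgebra, and every line in it is carried to $\langle h\rangle$ or $\langle e\rangle$ by $\exp\ad(\RR e)$.

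\begin{enumerate}
\item Let $r=3$. Then $L=\fz_\OO$ and $d=0$, which gives $(\fs\oplus\fz)\sd\fp$.

\item Let $r=2$, so that $d\leq1$. Integrality of \eqref{BC} forces $\bar c_{12}^3=0$. Thus $A$ is a subalgebra, and we may take $(\bar x_i)=(h,e,f)$. For some $\gamma\in\RR$,
\begin{equation}\label{G}
[Y_1,Y_2]=2Y_2+\gamma Y_3,\qquad [Y_1,Y_3]=-2Y_3,\qquad [Y_2,Y_3]=0 .
\end{equation}
Replacing $Y_2$ by $Y_2+\frac{\gamma}{4}Y_3$ removes $\gamma$ and does not affect \eqref{BR}. This is row 1 of the table.

\item Let $r=1$ and $n_2=n_3$, so that $d$ is $0$ or $2$. Then $[Y_2,Y_3]=0$, and $Y_1$ acts on $\langle Y_2,Y_3\rangle$ as $\bar x_1$ acts on $\fz/A$. We may take $(\bar x_i)=(u,h,w)$, $(h,e,f)$ or $(e,h,f)$. These are rows 2, 3 and 5.

\item Let $r=1$ and $n_2<n_3$, so that $d\leq1$. Again $\bar c_{12}^3=0$, and we may take $(\bar x_i)=(h,e,f)$ or $(e,h,f)$. In the first case the brackets are \eqref{G}. After removing $\gamma$ we get row 3 if $d=0$ and row 4 if $d=1$.

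In the second case the only bracket of $\fc$ is $[Y_1,Y_2]=\gamma Y_3$. For $\gamma=0$ we get row 6. A nonzero $\gamma$ can be given any nonzero value by rescaling $Y_2$. This yields row 7 if $d=1$, and row 5, after exchanging $Y_2$ and $Y_3$, if $d=0$.

\item Let $r=0$. Then $[\fc,\fp]=0$, and the only bracket of $\fc$ is $[Y_1,Y_2]=\gamma Y_3$. The bracket on $\fp$ is $\beta$ followed by the projection onto $\fz/B$, which is identified with the span of the last $d$ vectors $Y_i$. If $\gamma=0$, the algebra is determined by $B$, and we get rows 8 to 14.

If $\gamma\neq0$, then $n_3\geq n_1+n_2>n_2$, so $d\leq1$. Rescaling $Y_1$ normalizes $\gamma$, and the algebra is again determined by $B$. We get rows 15 to 17.
\end{enumerate}

Conversely, the table gives $x_i$ and $n_i$ for each row, and \eqref{BC} shows that they define a Lie lattice with the stated reduction. In rows 7 and 17 one uses $[e+tf,h]=-2(e+tf)+4tf$.

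\emph{Non-isomorphism.} In every row $\fc$ is solvable. The ideal $\langle Y_i:i>r\rangle\oplus\fp$ has its derived algebra inside $\fc$, and has codimension at most two in $\fc\oplus\fp$. Hence $\fc\oplus\fp$ is the radical and $\fs$ is a Levi subalgebra.

By Malcev's theorem, an isomorphism between two algebras of the table may be assumed to preserve $\fs$. It then preserves the centralizer $\fc$ of $\fs$ and the space $\fp=[\fs,\fc\oplus\fp]$. So $r=\dim(\ad\fc|_\fp)$, $d=\dim[\fp,\fp]$ and the commutativity of $\fc$ are invariants.

The restriction $g$ of the isomorphism to $\fp$ normalizes $\ad\fs$, hence also its commutant. It therefore induces an automorphism $\alpha$ of $\fz$, which matches the subspaces $A$ of the two algebras. The $\fs$-invariant bilinear forms on $\fp$ are the $\kappa(a\,\cdot,\cdot)$ with $a\in\RR\oplus\ad\fz$, and they are symmetric only for $a\in\RR$. Thus $g$ multiplies $\kappa|_\fp$ by a constant. By \eqref{B} and \eqref{BR}, the forms $\ell([p,p'])$ with $\ell\in\fc^*$ are exactly the forms $\kappa([z,p],p')$ with $z\in B^\perp$. So $\alpha$ also matches the subspaces $B$.

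Consequently the signatures of $\kappa$ on $A$ and on $B$ are invariants. Together with $r$, $d$ and the commutativity of $\fc$, they separate all entries of the table.
\end{proof}

\section{Contractions of semisimple Lie algebras in low dimension}

By proposition \ref{P2}, finiteness is possible only for the types $A_1$, $2A_1$, $A_2$, $B_2$ and $G_2$, of dimensions $3$, $6$, $8$, $10$ and $14$. In dimension three a non-solvable contraction is simple, hence not proper. We treat the other dimensions in turn, and include dimension nine. Throughout, $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\subsection{$\dim\fg=6$}

This case is known \cite{CS}. We recall it in a form that also serves in dimension nine. Let $\fg_\CC$ be a sum of copies of $\fsl(2,\CC)$, and let $\fs\subset\fg$ be three dimensional and simple. A simple ideal of $\fg$ on which $\fs$ has nonzero projection is identified by that projection with $\fs$ or $\fs\otimes\CC$. Hence $\fg=(\fs\otimes F)\oplus\fg'$, where $F$ is a product of copies of $\RR$ and $\CC$, and $\fs=\fs\otimes1$. By lemma \ref{L2}, the contractions over $\fs$ are the algebras
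\begin{equation}\label{CU}
(\fs\otimes\bar M)\oplus\fh',
\end{equation}
where $M\subset F_K$ is a lattice that is a subring containing $1$, and $\fh'$ is a contraction of $\fg'$.

Let $\dim\fg=6$. If $\dim F=2$, the only proper contraction has $\bar M=\RR[x]/(x^2)$, and it is $I\so(3)$ or $I\so(2,1)$. If $\dim F=1$, we get $\fs\oplus\fh'$. The proper contractions $\fh'$ of $\so(3)$ are $I\so(2)$, the Heisenberg algebra and $3L_1$, and for $\fsl(2,\RR)$ one adds $I\so(1,1)$ \cite{NP}. So $\so(4)$, $\so(3,1)$, $\so(2,2)$ and $\so^*(4)=\so(3)\oplus\fsl(2,\RR)$ have respectively $4$, $2$, $5$ and $7$ proper non-solvable contractions.

\subsection{$\dim\fg=8$}

Let $L_{8,13}^\varepsilon$ be the algebra in which $\fsl(2,\RR)$ acts on two doublets $(X_4,X_5)$, $(X_6,X_7)$ and a singlet $X_8$, with $[X_4,X_5]=X_8$ and $[X_6,X_7]=\varepsilon X_8$. Only $\varepsilon=\pm1$ appears in \cite{Tu,CS}. The omission of $\varepsilon=0$ from \cite{Tu} is noted in \cite{BW}.\footnote{The table in the arXiv version of \cite{BW} assigns a vanishing second adjoint cohomology to $L_{8,13}^0$, which would prevent it from being a contraction. That entry cannot be right: the family $L_{8,13}^\varepsilon$ is a nontrivial deformation, since the centre of the radical has dimension three for $\varepsilon=0$ and one otherwise.}

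\begin{proposition}\label{P8}
Put $\mathcal F_1=\{L_{8,2},L_{8,4}^0,L_{7,2}\oplus L_1\}$ and $\mathcal F_2=\{L_{8,13}^0,L_{8,14},L_{8,15},L_{7,7}\oplus L_1\}$. The proper non-solvable contractions in dimension eight are:
\begin{enumerate}
\item[(i)] for $\su(3)$, the algebra $L_{8,5}$ and those of $\mathcal F_1$;
\item[(ii)] for $\su(2,1)$, the algebras $L_{8,21}$, $L_{8,13}^1$, $L_{8,18}^0$ and those of $\mathcal F_1\cup\mathcal F_2$;
\item[(iii)] for $\fsl(3,\RR)$, the algebras $L_{8,5}$, $L_{8,21}$, $L_{8,13}^{-1}$, $L_{8,17}^{-1}$ and those of $\mathcal F_2$.
\end{enumerate}
\end{proposition}

All of these except $L_{8,13}^0$ were found in \cite{CS}.

\begin{proof}
Let $\fs$ be three dimensional and simple. If it is irreducible on $\CC^3$, it is $\so(3)$ inside $\su(3)$ or $\fsl(3,\RR)$, or $\so(2,1)$ inside $\su(2,1)$ or $\fsl(3,\RR)$. Then $R_\CC=D_2$, and corollary \ref{C2} gives $L_{8,5}$ and $L_{8,21}$ respectively.

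Otherwise $R=\RR H_0\oplus\fp$, with $\fp_\CC=2D_{1/2}$ and $[\fp,\fp]=\fs\oplus\RR H_0$. The eigenvalues of $H_0$ on $\fp$ are nonzero and opposite. They are real for $\fsl(3,\RR)$ and imaginary for the unitary algebras.

If $\fs$ is compact, then $\fg$ is $\su(3)$ or $\su(2,1)$ and $\fp$ is irreducible. The Lie lattices are $\fs_\OO\oplus\OO t^nH_0\oplus t^{N/2}\fp_\OO$ with $0\leq n\leq N$. The cases $0<n=N$, $0=n<N$ and $0<n<N$ give the three algebras of $\mathcal F_1$.

If $\fs$ is split, then $\fg$ is $\su(2,1)$ or $\fsl(3,\RR)$, and $\Lambda=\fs_\OO\oplus\OO H\oplus(\RR^2\otimes M)$ with $M$ of rank two. In a basis of $M$, the element $H$ acts by a traceless matrix. We write it as $\delta JS$, with $S$ symmetric over $\OO$ and $\bar S\neq0$. Identify $\fs$ with the symmetric square of $\RR^2$. By equivariance, the $\fs$-component of $[x\otimes\xi,y\otimes\eta]$ is $\alpha\det(\xi,\eta)\,xy$ for some $\alpha\in K$. Invariance of $\kappa$ gives $\kappa(x\otimes\xi,y\otimes\eta)=c\,\alpha\det(x,y)\det(\xi,\eta)$ with a real constant $c\neq0$. Moreover $\kappa(H,H)=-4\delta^2\det S$. Computing the $H$-component as in \eqref{B}, we find
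\begin{align*}
[H,x\otimes\xi]&=\delta\,x\otimes JS\xi,\\
[x\otimes\xi,y\otimes\eta]&=\omega\det(x,y)\,(\xi^TS\eta)\,H-\tfrac4c\,\omega\delta\det S\,\det(\xi,\eta)\,xy ,
\end{align*}
where $\omega=-c\alpha/(4\delta\det S)$. So $\Lambda$ is a Lie lattice exactly when $\omega,\delta\in\OO$.

By a choice of $M$ and $H$, the matrix $S$ can be prescribed freely, subject to $\det S>0$ for $\su(2,1)$ and $\det S<0$ for $\fsl(3,\RR)$. Rescaling $H$ and $M$ then prescribes the orders of $\omega$ and $\delta$ independently. If $\bar\omega=\bar\delta=0$ we get $L_{7,7}\oplus L_1$. In the other cases, diagonalizing $\bar S$ and rescaling the generators gives
\[
\begin{array}{l|ccc}
\bar S&\bar\omega\bar\delta\neq0&\bar\omega\neq0,\ \bar\delta=0&\bar\omega=0,\ \bar\delta\neq0\\ \hline
\text{definite}&\su(2,1)&L_{8,13}^{1}&L_{8,18}^0\\
\text{indefinite}&\fsl(3,\RR)&L_{8,13}^{-1}&L_{8,17}^{-1}\\
\text{rank one}&L_{8,15}&L_{8,13}^{0}&L_{8,14}
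\end{array}
\]
The first row occurs only for $\su(2,1)$, the second only for $\fsl(3,\RR)$, and the third for both.
\end{proof}

\subsection{$\dim\fg=9$}

The rank is now three, so there are infinitely many non-solvable contractions. Almost all of them are direct sums.

\begin{proposition}\label{P9}
A nine dimensional semisimple algebra $\fg$ has indecomposable non-solvable contractions only if it is $\fs\oplus\fs\oplus\fs$ or $\fs\oplus\so(3,1)$, with $\fs=\so(3)$ or $\fsl(2,\RR)$. In each of these cases there are exactly two, namely $\fs\otimes\RR[x]/(x^3)$ and $\fs\otimes\RR[x,y]/(x,y)^2$.
\end{proposition}

\begin{proof}
If \eqref{CU} is indecomposable, then $\fg'=0$, so $F$ is $\RR^3$ or $\RR\times\CC$, and $\bar M$ is local. Having odd dimension, $\bar M$ has residue field $\RR$, and it is one of the two rings named. Writing $F=\RR[x]/(x^3\mp x)$, these rings are the reductions of the lattices with bases $1,tx,t^2x^2$ and $1,tx,tx^2$. The two Lie algebras are perfect with a simple Levi subalgebra, hence indecomposable. Only the second has an abelian radical.
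\end{proof}

\subsection{$\dim\fg=10$}

The semisimple algebras of dimension ten are $\so(5)$, $\so(4,1)$ and $\so(3,2)$. Besides the algebras of theorem \ref{TS}, we need the following ones. Let $E$ be a three dimensional space with a scalar product of signature $(3,0)$ or $(2,1)$. Identify $\so(E)$ with $\bigwedge^2E$ by $(x\wedge y)z=(y,z)x-(x,z)y$. Given a scalar $\omega$ and a symmetric $2\times2$ matrix $S$, consider $\so(E)\oplus(E\otimes\RR^2)\oplus\RR H$ with the natural action of $\so(E)$ and
\begin{equation}\label{KI}
\begin{split}
[H,x\otimes\xi]&=x\otimes JS\xi,\\
[x\otimes\xi,y\otimes\eta]&=-\omega\,(\xi^TS\eta)\,x\wedge y-\omega\,(x,y)\det(\xi,\eta)\,H .
\end{split}
\end{equation}
For $E$ definite we name five of these algebras:
\[
\begin{array}{c|ccccc}
&\mathsf C&\mathsf N_{e}&\mathsf N_{h}&\mathsf G&\mathsf{St}\\ \hline
\omega&1&0&0&0&0\\
S&0&\operatorname{diag}(1,1)&\operatorname{diag}(1,-1)&\operatorname{diag}(1,0)&0
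\end{array}
\]
They are the Carroll algebra, the two Newton algebras, the Galilei algebra and the static algebra of \cite{BL}. A prime denotes the same algebra with $E$ of signature $(2,1)$.

\begin{theorem}\label{T10}
The proper non-solvable contractions of the ten dimensional semisimple algebras are given by the following table. There are $47$ isomorphism classes in all.
\[
\begin{array}{l|l|l|l}
\text{Levi part},\ R_\CC&\so(5)&\so(4,1)&\so(3,2)\\ \hline
\text{dimension six}&I\so(4)&I\so(4),\ I\so(3,1)&I\so(3,1),\ I\so(2,2)\\
\so(3),\ D_3&\so(3)\sd7L_1&&\\
\fsl(2,\RR),\ D_3&&&\fsl(2,\RR)\sd7L_1\\
\so(3),\ 2D_1\oplus D_0&\mathsf C,\mathsf N_e,\mathsf G,\mathsf{St}&\mathsf C,\mathsf N_h,\mathsf G,\mathsf{St}&\mathsf C,\mathsf N_e,\mathsf G,\mathsf{St}\\
\fsl(2,\RR),\ 2D_1\oplus D_0&&\mathsf C',\mathsf N_e',\mathsf G',\mathsf{St}'&\mathsf C',\mathsf N_e',\mathsf N_h',\mathsf G',\mathsf{St}'\\
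\so(3),\ 2D_{1/2}\oplus3D_0&\text{the }8\ S_k^d&\text{the same }8\ S_k^d&\\
\fsl(2,\RR),\ 2D_{1/2}\oplus3D_0&&&\text{the }24\ S_k^d\\ \hline
\text{total}&14&18&36
\end{array}
\]
\end{theorem}

\begin{proof}
Write $\fg=\so(U)$ with $\dim U=5$; the scalar product matters only up to sign. By corollary \ref{C1}, it suffices to consider the three dimensional simple subalgebras $\fs$. In an orthogonal representation, each $D_j$ of even dimension has even multiplicity. Hence $U_\CC$ is $D_2$, $D_1\oplus2D_0$ or $2D_{1/2}\oplus D_0$.

\begin{enumerate}
\item Let $U_\CC=D_2$. The invariant scalar product is unique up to a factor. It is definite for $\so(3)$ and of signature $(3,2)$ for $\fsl(2,\RR)$. Since $\bigwedge^2D_2=D_1\oplus D_3$, corollary \ref{C2} gives the second and third rows.

\item Let $U_\CC=D_1\oplus2D_0$. Then $U=E\oplus P$ is an orthogonal sum with $\fs=\so(E)$. We choose the overall sign so that $E$ has signature $(3,0)$ or $(2,1)$. The possible signatures of $P$ are
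\[
\begin{array}{c|ccc}
E&\so(5)&\so(4,1)&\so(3,2)\\ \hline
(3,0)&(2,0)&(1,1)&(0,2)\\
(2,1)&\text{none}&(2,0)&(1,1),\ (0,2)
\end{array}
\]
Here $R=(E\otimes P)\oplus\bigwedge^2P$, so $\Lambda=\fs_\OO\oplus(E\otimes M)\oplus\OO H$ by lemma \ref{L2}. Let $p_1,p_2$ be a basis of $M$ and write $p_1\wedge p_2=\omega H$. After multiplying $H$ by a unit, $\omega$ is a power of $t$. Let $\omega S$ be the Gram matrix of $p_1,p_2$. Then $p_1\wedge p_2$ acts on $P_K$ by $\omega JS$, and
\[
[x\wedge p,y\wedge p']=-(p,p')\,x\wedge y-(x,y)\,p\wedge p' .
\]
The brackets of $\Lambda$ are therefore \eqref{KI}, and $\Lambda$ is a Lie lattice exactly when $\omega$ and the entries of $S$ lie in $\OO$.

By Sylvester's theorem over $K$, the only further restriction is that $S$ has the signature of $P$. It follows that $\bar\omega$ is $0$ or $1$, and that $\bar S$ has at most as many positive, and at most as many negative, eigenvalues as the form on $P$. Every such pair of $\bar\omega$ and signature of $\bar S$ is attained with $S$ diagonal, with entries $\pm1$ or $\pm t$.

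A change of basis $g$ of $\RR^2$ together with $H\mapsto c\det(g)H$ replaces $(\bar\omega,\bar S)$ by $(\bar\omega/c,\ c\,g^T\bar Sg)$. For $\bar\omega=1$ we thus obtain $\fg$ if $\bar S$ is invertible, the inhomogeneous algebra of $E\oplus\langle\pm1\rangle$ if $\bar S=\operatorname{diag}(\pm1,0)$, and $\mathsf C$ or $\mathsf C'$ if $\bar S=0$. For $\bar\omega=0$ the sign of $\bar S$ is immaterial. We obtain $\mathsf G$ and $\mathsf{St}$, together with $\mathsf N_e$ if $P$ is definite and $\mathsf N_h$ if it is not, or their primed versions. This gives the first, fourth and fifth rows.

\item Let $U_\CC=2D_{1/2}\oplus D_0$, and let $U'$ be the orthogonal complement of the fixed line. A subalgebra $\fsl(2,\CC)$ of $\so(4,\CC)$ that projects onto both simple ideals acts as $D_1\oplus D_0$. Hence $\fs$ is an ideal of $\so(U')=\fs\oplus\fz$. Either $U'$ is definite, $\fs\simeq\fz\simeq\so(3)$ and $\fg$ is $\so(5)$ or $\so(4,1)$; or $U'$ has signature $(2,2)$, $\fs\simeq\fz\simeq\fsl(2,\RR)$ and $\fg=\so(3,2)$. A reflection exchanges the two ideals, so $\fs$ is unique up to automorphisms of $\fg$.

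We are in the situation \eqref{W} with $\fp\simeq U'$. Theorem \ref{TS} gives $I\so(4)$ or $I\so(2,2)$, already found, and the algebras $S_k^d$. The brackets of $\so(5)$ and $\so(4,1)$ differ only by the sign of $[\fp,\fp]$. In \eqref{BR} this sign is absorbed by changing the signs of all $Y_i$ in rows 8, 9 and 12, and of $Y_2,Y_3$ in rows 2 and 15. So both algebras give the same eight contractions.
\end{enumerate}

Algebras in different rows of the statement differ in the Levi subalgebra or in its representation on the radical. Those of the first row have different Levi subalgebras. Within the fourth or fifth row, only the Carroll algebra is perfect. The others are distinguished by the action of the centralizer $\RR H$ of $\fs$, which is semisimple with imaginary eigenvalues, semisimple with real eigenvalues, nonzero nilpotent, or zero. The last two rows are covered by theorem \ref{TS}. The total is $3+2+10+8+24=47$.
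\end{proof}

\subsection{$\dim\fg=14$}

Only the two real forms of $G_2$ remain. The construction of proposition \ref{P2} is not available in rank two, and the parameter has to be found in the nilradical.

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the quaternion units $i,j,k$, and let $p^*$ be the conjugate of $p\in\HH$. For $0<\theta<\pi/3$ and $m=1,2,3$ put
\[
\theta_m=\theta+\tfrac{2\pi m}{3},\qquad
\lambda_m=\left(\tfrac12+\cos\theta_m\right)\sin\theta_m=\sin\tfrac{3\theta_m}{2}\cos\tfrac{\theta_m}{2}\neq0 ,
\]
and let $\lambda$ be the endomorphism $\mathbf e_m\mapsto\lambda_m\mathbf e_m$ of $\operatorname{Im}\HH$. We define
\[
\fh_\theta=\so(3)\,\sd\,(\fp_1\oplus\operatorname{Im}\HH\oplus\fp_2),\qquad \fp_1=\fp_2=\HH .
\]
Here $\so(3)$ acts on $\fp_1$ and $\fp_2$ by right multiplication with imaginary quaternions, and trivially on the middle summand. The brackets of the radical are
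\begin{equation}\label{GB}
[p,p']=\operatorname{Im}(p'p^*),\qquad [z,p]=\lambda(z)\,p\in\fp_2
\qquad(p,p'\in\fp_1,\ z\in\operatorname{Im}\HH).
\end{equation}

\begin{proposition}\label{P14}
The $\fh_\theta$, $0<\theta<\pi/3$, are pairwise non-isomorphic perfect Lie algebras. Each of them is a contraction of both real forms of $G_2$.
\end{proposition}

\begin{proof}
Both real forms have a symmetric decomposition $\fg=(\fs\oplus\fs')\oplus\fp$ with $\fs\simeq\fs'\simeq\so(3)$ and $\fp_\CC=D_{1/2}\otimes D_{3/2}$. It is the Cartan decomposition of the split form, or its compact dual \cite{Kn,Wo}. Consider the skew-hermitian quaternionic matrices
\[
z_m=\mathbf e_m\left(\tfrac12+T_m\right),\qquad
T_m=\begin{pmatrix}\cos\theta_m&\sin\theta_m\\ \sin\theta_m&-\cos\theta_m\end{pmatrix}.
\]
We have $T_1+T_2+T_3=0$, and $T_mT_n+T_nT_m=-1$ for $m\neq n$. Therefore
\[
[z_1,z_2]=\mathbf e_3\left(\tfrac12+T_1+T_2-1\right)=-z_3,
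\]
and cyclically. The eigenvalues of $z_m$ on $\HH^2=\CC^4$ are $\pm\frac{i}{2},\pm\frac{3i}{2}$, so the $z_m$ span a copy of $\so(3)$ acting by $D_{3/2}$.

A real module is determined by its complexification. We may thus identify $\fp$ with $\HH^2=\fp_1\oplus\fp_2$, where $\fs$ acts by right multiplication and $\fs'=\langle z_1,z_2,z_3\rangle$. On $\fp$ the Killing form is a multiple of the Euclidean product $\langle\,,\rangle$, and the $z_m$ are orthogonal and of equal length. As in \eqref{B}, the $\fs'$-component of $[p,p']$ is $c\sum_m\langle z_mp,p'\rangle z_m$ for a real $c\neq0$.

Since $[\fp_1,\fp_1]\subset\fs\oplus\fs'$, the lattice
\[
\fs_\OO\oplus t(\fp_1)_\OO\oplus t^2\fs'_\OO\oplus t^3(\fp_2)_\OO
\]
is a Lie lattice. Apart from the action of $\fs$, the brackets that survive in its reduction are, for $p,p'\in\fp_1$,
\[
[p,p']=c\sum_m\left(\tfrac12+\cos\theta_m\right)\langle\mathbf e_m,p'p^*\rangle z_m,\qquad
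[z_m,p]=\sin\theta_m\,\mathbf e_mp\in\fp_2 .
\]
Identifying $c(\frac12+\cos\theta_m)z_m$ with $\mathbf e_m$ and rescaling $\fp_2$, we obtain \eqref{GB}. So $\fh_\theta$ is a contraction of $\fg$. It is perfect because $[\fs,\fp_i]=\fp_i$ and $[\fp_1,\fp_1]=\operatorname{Im}\HH$.

Now suppose that $\fh_\theta\simeq\fh_{\theta'}$. By Malcev's theorem, and since all automorphisms of $\so(3)$ are inner, we may assume that the isomorphism is the identity on $\fs$. It induces $\fs$-equivariant maps on the successive quotients $\fp_1$, $\operatorname{Im}\HH$, $\fp_2$ of the lower central series of the radical. On $\fp_i$ the map is left multiplication by a quaternion $q_i\neq0$. By the first bracket in \eqref{GB}, the map on $\operatorname{Im}\HH$ is the similarity $z\mapsto q_1zq_1^*$. The second bracket then gives
\[
q_2\,\lambda(z)=\lambda'(q_1zq_1^*)\,q_1 .
\]
Taking norms, we see that $\lambda$ and $\lambda'$ have proportional singular values. Now $\lambda_m^2=\frac12\sin^2(\frac{3\theta}{2})(1+\cos\theta_m)$, while $\sum_m(1+\cos\theta_m)=3$ and $\prod_m(1+\cos\theta_m)=\frac14(1+\cos3\theta)$. Hence
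\[
\frac{\lambda_1^2\lambda_2^2\lambda_3^2}{(\lambda_1^2+\lambda_2^2+\lambda_3^2)^3}=\frac{1+\cos3\theta}{108}
\]
is an invariant of $\fh_\theta$. It is injective on $0<\theta<\pi/3$, so $\theta=\theta'$.
\end{proof}

We can now state the general result.

\begin{theorem}\label{TM}
A real semisimple Lie algebra has finitely many non-solvable contractions if and only if its dimension is $3$, $6$, $8$ or $10$. Otherwise it has a continuum of them. In dimension three there is no proper non-solvable contraction, and in the other finite cases their numbers are
\[
\begin{array}{cccc}
\so(4)&\so(3,1)&\so(2,2)&\so^*(4)\\ \hline
4&2&5&7
\end{array}
\]
and
\[
\begin{array}{ccc|ccc}
\su(3)&\su(2,1)&\fsl(3,\RR)&\so(5)&\so(4,1)&\so(3,2)\\ \hline
4&10&8&14&18&36
\end{array}
\]
\end{theorem}

\begin{proof}
The semisimple algebras of dimension $3$, $6$, $8$ or $10$ are exactly the real forms of $A_1$, $2A_1$, $A_2$ and $B_2$. They are covered by section 5.1, proposition \ref{P8} and theorem \ref{T10}. Any other semisimple algebra is a real form of $G_2$ or has rank at least three, and proposition \ref{P14} or \ref{P2} applies.
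\end{proof}

\section*{Concluding remarks}

The classification begun in \cite{CS} is now complete in every case where the answer is finite. Working with lattices in the contracting algebra avoids both the cohomology of the targets and the tables of Levi decompositions. This is why the method detects $L_{8,13}^0$, and why theorem \ref{TS} applies to $E_8$ with no more work than to $\so(5)$. For the de Sitter and anti-de Sitter algebras, theorem \ref{T10} lists the non-solvable limits that become possible when the isotropy hypothesis of \cite{BL} is dropped.

\medskip

In the infinite cases we do not claim complete lists. In dimension nine, proposition \ref{P9} gives the indecomposable contractions, but by \eqref{CU} the decomposable ones involve the solvable contractions of the six dimensional semisimple algebras, which are not determined here. For $G_2$, theorem \ref{TS} handles the short root subalgebra and corollary \ref{C2} the principal one. The subregular embedding, and the full list over the long root subalgebra, which contains the family $\fh_\theta$, remain to be analyzed.

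\section*{Appendix}

Table \ref{TA} defines the algebras $S_k^d=\fs\oplus\langle Y_1,Y_2,Y_3\rangle\oplus\fp$ of theorem \ref{TS}. Row $k$ gives one algebra for each listed value of $d$. The brackets involving $\fp$ are \eqref{BR}, with $\bar x_i$ the value of $x_i$ at $t=0$. The contraction is the identity on $\fs$, sends $Y_i$ to $t^{n_i}x_i$ and multiplies $\fp$ by $t^{N/2}$, where $N=n_3$ if $d>0$ and $N=n_3+1$ if $d=0$.

\begin{table}[ht]
\centering
\caption{The algebras $S_k^d$. All rows occur if $\fz$ is split, and only the starred rows if $\fz$ is compact.}\label{TA}
\medskip
\begin{tabular}{llcccl}
\hline
$k$&$(x_1,x_2,x_3)$&$(n_1,n_2,n_3)$&$r$&$d$&Brackets of the $Y_i$\\ \hline
$1$&$(h,e,f)$&$(0,0,1)$&2&$0,1$&$[Y_1,Y_2]=2Y_2,\ [Y_1,Y_3]=-2Y_3$\\
$2^*$&$(u,h,w)$&$(0,1,1)$&1&$0,2$&$[Y_1,Y_2]=-2Y_3,\ [Y_1,Y_3]=2Y_2$\\
$3$&$(h,e,f)$&$(0,1,1)$&1&$0,2$&$[Y_1,Y_2]=2Y_2,\ [Y_1,Y_3]=-2Y_3$\\
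$4$&$(h,e,f)$&$(0,1,2)$&1&$1$&$[Y_1,Y_2]=2Y_2,\ [Y_1,Y_3]=-2Y_3$\\
$5$&$(e,h,f)$&$(0,1,1)$&1&$0,2$&$[Y_1,Y_3]=Y_2$\\
$6$&$(e,h,f)$&$(0,1,2)$&1&$0,1$&abelian\\
$7$&$(e+tf,h,f)$&$(0,1,2)$&1&$1$&$[Y_1,Y_2]=4Y_3$\\
$8^*$&$(u,h,w)$&$(1,1,1)$&0&$0,3$&abelian\\
$9^*$&$(u,h,w)$&$(1,2,2)$&0&$2$&abelian\\
$10$&$(h,e,f)$&$(1,2,2)$&0&$2$&abelian\\
$11$&$(e,h,f)$&$(1,2,2)$&0&$2$&abelian\\
$12^*$&$(h,w,u)$&$(2,2,3)$&0&$1$&abelian\\
$13$&$(e,f,h)$&$(2,2,3)$&0&$1$&abelian\\
$14$&$(e,h,f)$&$(2,2,3)$&0&$1$&abelian\\
$15^*$&$(h,w,u)$&$(1,1,2)$&0&$0,1$&$[Y_1,Y_2]=2\sigma Y_3$\\
$16$&$(e,f,h)$&$(1,1,2)$&0&$1$&$[Y_1,Y_2]=Y_3$\\
$17$&$(e+tf,h,f)$&$(1,1,3)$&0&$1$&$[Y_1,Y_2]=4Y_3$\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Seg} Segal I E 1951 \emph{Duke Math. J.} \textbf{18} 221

\bibitem{IW} In\"on\"u E and Wigner E P 1953 \emph{Proc. Natl Acad. Sci. USA} \textbf{39} 510

\bibitem{BL} Bacry H and L\'evy-Leblond J-M 1968 \emph{J. Math. Phys.} \textbf{9} 1605

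\bibitem{BN} Bacry H and Nuyts J 1986 \emph{J. Math. Phys.} \textbf{27} 2455

\bibitem{FO} Figueroa-O'Farrill J M 2017 Kinematical Lie algebras via deformation theory, arXiv:1711.06111

\bibitem{NP} Nesterenko M and Popovych R 2006 Contractions of low-dimensional Lie algebras, \emph{J. Math. Phys.} \textbf{47} 123515

\bibitem{CS} Campoamor-Stursberg R 2007 Non-solvable contractions of semisimple Lie algebras in low dimension, arXiv:0706.0222

\bibitem{PR} Page S and Richardson R W 1967 \emph{Trans. Amer. Math. Soc.} \textbf{127} 302

\bibitem{Tu} Turkowski P 1988 \emph{J. Math. Phys.} \textbf{29} 2139

\bibitem{CS2} Campoamor-Stursberg R 2009 Contractions of exceptional Lie algebras and semidirect products, mp\_arc 09-147

\bibitem{DMS} Draper C, Meyer T L and S\'anchez-Ortega J 2023 Graded contractions of the $\mathbb Z_2^3$-grading on $\mathfrak g_2$, arXiv:2307.05308

\bibitem{BT1} Bandara N M P S K and Thompson G 2021 \emph{J. Lie Theory} \textbf{31} 93

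\bibitem{BT2} Bandara N M P S K and Thompson G 2024 \emph{J. Lie Theory} \textbf{34} 267

\bibitem{BW} Burde D and Wagemann F 2024 Cohomology of perfect Lie algebras, arXiv:2411.14952

\bibitem{BCR} Bochnak J, Coste M and Roy M-F 1998 \emph{Real Algebraic Geometry} (Berlin: Springer)

\bibitem{GO} Grunewald F and O'Halloran J 1988 \emph{J. Algebra} \textbf{116} 163

\bibitem{NR} Nijenhuis A and Richardson R W 1967 \emph{Bull. Amer. Math. Soc.} \textbf{73} 175

\bibitem{Kn} Knapp A W 2002 \emph{Lie Groups Beyond an Introduction} 2nd edn (Boston: Birkh\"auser)

\bibitem{Wo} Wolf J A 1965 \emph{J. Math. Mech.} \textbf{14} 1033

\end{thebibliography}

\end{document}
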